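\documentclass[12pt]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{corone}{Corollary}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{lemthree}{Lemma 3}
\newtheorem*{lemfour}{Lemma 4}
\newtheorem*{lemfive}{Lemma 5}
\newtheorem{lem}{Lemma}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Character sums below the Graham--Ringrose range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Graham and Ringrose obtained cancellation in character sums to smooth
squarefree moduli over every interval of length $q^{C/\log\log q}$, and for
arbitrary intervals this length has remained the limit. Using arithmetic Kakeya
sets, we reach lengths $\exp\big((\log q)^{1-c/\log\log\log q}\big)$ for an
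explicit family of squarefree moduli, and deduce an improvement of the
P\'olya--Vinogradov inequality which is uniform in an additive twist. We also
show that, for smooth moduli without too many prime factors, no non-principal
character is constant on intervals far shorter than $q^{1/\log\log q}$.
\end{abstract}

\section{Introduction}

Let $\chi$ (mod $q$) be a non-principal Dirichlet character, let $I$ be an
interval of $N$ consecutive integers, and write
$$
S_\chi(I,\theta) := \sum_{n \in I} \chi(n)\, e(n\theta), \qquad
e(t) := e^{2\pi i t}.
$$
Two basic questions about these sums are how large they can be, and how large
$N$ must be before they cancel. For primitive $\chi$ and $N \le q$, the method
of P\'olya and Vinogradov gives\footnote{Implied constants are absolute unless a
subscript shows otherwise. We write $\mathcal{P}(q)$ for the largest prime
factor of $q$ and $\omega(q)$ for the number of its distinct prime factors.}
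\begin{equation}\label{PV}
S_\chi(I,\theta) \ll \sqrt{q}\,\log q .
\end{equation}
The two questions are closely linked. One improves (\ref{PV}) by finding
cancellation in short sums of $\overline{\chi}$ near the point $-q\theta$.

More is known when $q$ has only small prime factors. Extending Heath-Brown's
$q$-analogue of van der Corput's method \cite{HB}, Graham and Ringrose \cite{GR}
found cancellation in every interval of length
\begin{equation}\label{GRrange}
N \ge q^{C/\log\log q},
\end{equation}
provided $q$ is squarefree and sufficiently smooth. For very powerful moduli one
may take $\log N$ as small as $(\log q)^{3/4+\epsilon}$ by work of Iwaniec
\cite{Iw}, and as small as $(\log q)^{2/3+\epsilon}$ by work of Banks and
Shparlinski \cite{BS}. Goldmakher \cite{Go} used the estimates of \cite{GR} and
\cite{Iw} to improve (\ref{PV}) when $\theta = 0$. He saved a power of
$\log\log q$ for smooth squarefree moduli and a power of $\log q$ for powerful
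ones.

Untwisted sums over intervals starting at the origin are governed by the zeros
of $L$-functions, and so benefit from the zero-free half-plane recently
announced in \cite{OA}. For an interval in general position, however, even the
Generalized Riemann Hypothesis is not known to give cancellation at length
$q^\epsilon$. Here (\ref{GRrange}) is still the limit for squarefree moduli.
Chang \cite{Ch} and Cochrane, Granville and Zheng \cite{CGZ} have greatly
weakened the hypotheses on $q$, but they reach essentially the same length (see
the introduction of \cite{CGZ}). The reason is that an interval of length
$q^{1/k}$ calls for about $k$ applications of Cauchy's inequality. The resulting
saving has the shape $N^{-1/2^k}$, which is useless once $2^k > \log N$.

In this paper we go below (\ref{GRrange}) in two ways. Our main result replaces
the exponential dependence on $k$ by a nearly polynomial one, for moduli which
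divide a product of $k$ consecutive terms of an arithmetic progression.

\begin{thmone}
There is an absolute constant $c>0$ with the following property. Let $u,v,k$ be
positive integers with $(u,v)=1$, let $q$ be a large squarefree divisor of
$$
(u+v)(u+2v)\cdots(u+kv),
$$
and let $\chi$ (mod $q$) be primitive. Then for every $\epsilon>0$, every real
$\theta$ and every interval $I$ of length $N \ge (u+kv)^{1+\epsilon}$,
$$
S_\chi(I,\theta) \ll_\epsilon N\, k^{3/2}\, (\log q)^{-c/\log\log\log q}.
$$
\end{thmone}

\begin{corone}
Let $\chi$ (mod $q$) be as in Theorem 1. For all real $\theta$ and all $x \le q$,
$$
\sum_{n \le x} \chi(n)\,e(n\theta) \ll
\sqrt{q}\,\Big(\log(u+kv) + k^{3/2}(\log q)^{1-c/\log\log\log q}\Big).
$$
\end{corone}

For example, let $q$ be the product of the primes dividing $(u+1)\cdots(u+k)$,
where $k \le \log u$. For almost all $u$ we have $\log q \sim k\log u$: on
average over $u$, repeated prime factors remove only $O(k\log 2k)$ from the
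logarithm of the product. Take $k$ of size $(\log q)^{c'/\log\log\log q}$ with
$c'=c/3$. Then every primitive character (mod $q$) cancels in every interval of
length at least
$$
\exp\Big(C(\log q)^{1-c'/\log\log\log q}\Big),
$$
and the bound in the Corollary becomes
$\sqrt{q}\,(\log q)^{1-c'/\log\log\log q}$. This improves (\ref{PV}) by more
than any power of $\log\log q$, whereas cancellation in the range
(\ref{GRrange}) saves a single factor of $\log\log q$. As far as we know, these
are the first squarefree moduli for which cancellation on all intervals has been
proved below (\ref{GRrange}).

Our second result makes no structural assumption on $q$ and has a weaker
conclusion. It concerns Vinogradov's problem of bounding runs of equal character
values.

\begin{thmtwo}
There is an absolute constant $C$ with the following property. If $\chi$
(mod $q$) is non-principal, then every interval of length at least
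$$
\Big(\mathcal{P}(q)\,\big(\log 3\mathcal{P}(q)\big)^{\omega(q)}\Big)^C
$$
contains two integers coprime to $q$ at which $\chi$ takes different values.
\end{thmtwo}

Equivalently, the ratios of the units in any such interval generate
$(\Z/q\Z)^*$. If $\log \mathcal{P}(q)$ and $\omega(q)$ are both
$O(\sqrt{\log q})$, the required length is only
$\exp\big(O(\sqrt{\log q}\,\log\log q)\big)$.

Both theorems fall short of the natural goal, which is cancellation at length
$\exp\big((\log q)^{1-c}\big)$ for every sufficiently smooth modulus. The moduli
for which Theorem 1 improves on (\ref{GRrange}) form a thin set. Theorem 2 shows
that $\chi$ varies, not that its sums cancel, and it does not improve on
(\ref{GRrange}) when $\omega(q)$ is close to maximal.

The proof of Theorem 1 uses no differencing. We split off a factor $\psi$ of
$\chi$ whose conductor is at most $N$, and examine $\chi$ on the translates of a
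small, carefully chosen set of integers. On most translates $\psi$ behaves like
a random sequence, while the remaining factors of $\chi$ can form only a few
patterns. A random sequence correlates with none of them. This is the principle
behind Sarnak's deduction of M\"obius disjointness from Chowla's conjecture
\cite{Sa}. The randomness comes, as in the work of Davenport and Erd\H{o}s
\cite{DE}, from Weil's bound:

\begin{thmA}[Weil; see \cite{IK}, Theorem 11.23]
Let $\psi$ be a non-principal character modulo a prime $p$. If one of the
integers $a_1,\dots,a_{2s}$ is congruent (mod $p$) to none of the others, then
$$
\Big|\sum_{n \bmod p}\ \prod_{i=1}^{s}\psi(n+a_i)\,\overline{\psi}(n+a_{s+i})\Big|
\le 2s\sqrt{p}.
$$
\end{thmA}

In Section \ref{sec3} we deduce:

\begin{lemthree}
Let $Q$ be a positive integer. Let $\psi$ be a primitive character to a
squarefree modulus $r$, all of whose prime factors exceed $(2Q)^4$, and let
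$(b,r)=1$. If $\mathcal{F}$ is a finite set of at least two sequences
$(c_\alpha)_{0\le\alpha<Q}$ with $|c_\alpha| \le 1$, then
$$
\frac1r\sum_{n \bmod r}\ \max_{(c_\alpha) \in \mathcal{F}}
\Big|\frac1Q\sum_{0\le\alpha<Q} c_\alpha\,\psi(n+b\alpha)\Big|
\ll \sqrt{\frac{\log|\mathcal{F}|}{Q}} + r^{-1/(8Q)} .
$$
\end{lemthree}

To apply this we need a set of integers which occupies many classes modulo one
of the numbers $u+iv$, and few classes modulo each of the others. On integer
combinations of $u$ and $v$, reduction modulo $u+iv$ factors through a linear
form with small coefficients. We therefore want a subset of $\Z^2$ with one large
projection and many small ones. Such sets are the subject of the arithmetic
Kakeya problem, and we borrow the construction by quadratic residues used by
Green and Ruzsa \cite{GRu}. In Section \ref{sec4} we prove:

\begin{lemfour}
Let $Q$ be a product of $J \ge 1$ distinct odd primes. For $0\le\alpha<Q$, let
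$\beta_\alpha$ be the least non-negative residue of $\alpha^2$ (mod $Q$). Given
$k \ge 1$, let $\mathcal{C}$ be the set of all sequences of the form
$$
c_\alpha = \prod_{0<|j|\le k} f_j(\alpha + j\beta_\alpha)
\qquad (0\le\alpha<Q),
$$
where the $f_j:\Z\to\mathbb{C}$ are arbitrary functions bounded by $1$. There is
a finite set $\mathcal{F}\subset\mathcal{C}$ with $|\mathcal{F}|\ge2$ and
$$
\log|\mathcal{F}| \ll k^3\,(2/3)^J\,Q\,\log(kQ)
$$
such that every member of $\mathcal{C}$ is uniformly within $1/Q$ of a member of
$\mathcal{F}$.
\end{lemfour}

For Theorem 2 we do use the differences of \cite{HB} and \cite{GR}. If $\chi$ is
constant, its differences are exactly trivial and Cauchy's inequality is not
needed. The difficulty is instead that all $2^k$ points of a $k$-fold difference
must be coprime to $q$, although $2^k$ may be far larger than the primes dividing
$q$. We overcome this by choosing steps which are small modulo all of these
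primes at once. The contradiction then comes from the following lemma, proved in
Section \ref{sec5}. It is a variant of the computation of the linear complexity
of the Legendre sequence \cite{DHS}.

\begin{lemfive}
Let $p$ and $\ell$ be primes, and let $g:\F_p^*\to\F_\ell$ be a non-zero
homomorphism to the additive group of $\F_\ell$. Let $E \ge 0$ be an integer with
$6E<p-1$, and let $T_{-E},\dots,T_E\in\F_\ell$ be not all zero. Then
$\sum_{|t|\le E}T_t\,g(n+t)$ is not constant in the range $E<n<p-E$.
\end{lemfive}

In Section \ref{final} we combine these lemmas to prove the theorems and the
Corollary.

\section{Proof of Lemma 3}\label{sec3}

The bound is trivial if $\log|\mathcal{F}|>Q$. Otherwise put
$s:=\lceil\log|\mathcal{F}|\rceil$, so that $1\le s\le Q$. Fix a sequence in
$\mathcal{F}$. Expanding the power gives
$$
\frac1r\sum_{n \bmod r}\Big|\sum_\alpha c_\alpha\psi(n+b\alpha)\Big|^{2s}
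\le \sum_{\alpha_1,\dots,\alpha_{2s}}
\Big|\frac1r\sum_{n \bmod r}\ \prod_{i=1}^s
\psi(n+b\alpha_i)\,\overline{\psi}(n+b\alpha_{s+i})\Big| .
$$
A tuple in which no value occurs exactly once has at most $s$ distinct entries.
There are at most $\binom{Q}{s}s^{2s}\le(3sQ)^s$ such tuples, and each
contributes at most $1$.

Now suppose that some $\alpha_i$ occurs exactly once. Every prime $p \mid r$
exceeds $Q$ and is coprime to $b$, so $b\alpha_i$ is distinct (mod $p$) from the
other shifts. By the Chinese remainder theorem the sum over $n$ factors over the
primes dividing $r$, and each local character is non-principal because $\psi$ is
primitive. Theorem A bounds the factor at $p$ by $2s\sqrt p\le p^{3/4}$. Hence
the tuple contributes at most $r^{-1/4}$.

We apply H\"older's inequality and bound the maximum of the $2s$-th powers by
their sum. The left side in the lemma is then at most
$$
|\mathcal{F}|^{1/(2s)}\Big(\Big(\frac{3s}{Q}\Big)^{s}+r^{-1/4}\Big)^{1/(2s)}
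\ll \sqrt{\frac{s}{Q}}+r^{-1/(8s)} .
$$
Since $s\ll\log|\mathcal{F}|$ and $s\le Q$, this proves the lemma. \qed

\section{Proof of Lemma 4}\label{sec4}

Fix $j$ with $0<|j|\le k$, and let
$V_j:=\{\alpha+j\beta_\alpha : 0\le\alpha<Q\}$. If $p \mid Q$ and $p\nmid j$,
completing the square shows that $\alpha+j\alpha^2$ takes $(p+1)/2\le 2p/3$
values (mod $p$). So the number of classes (mod $Q$) which meet $V_j$ is at most
$$
(2/3)^{J-\omega(|j|)}\,Q\le k\,(2/3)^J Q .
$$
The set $V_j$ lies in an interval of length less than $(k+1)Q$, so each class
contains at most $k+1$ of its elements. Summing over $j$, we obtain
\begin{equation}\label{proj}
\sum_{0<|j|\le k}|V_j|\le 4k^3\,(2/3)^JQ .
\end{equation}

Choose a set $\mathcal{N}$ of $O(k^2Q^2)$ points of the closed unit disc,
including $0$ and $1$, such that every point of the disc is within $1/(2kQ)$ of
$\mathcal{N}$. Let $\mathcal{F}$ consist of the sequences in $\mathcal{C}$ which
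arise from functions $f_j$ with values in $\mathcal{N}$. Only the restriction of
$f_j$ to $V_j$ affects the sequence, so (\ref{proj}) gives the stated bound for
$\log|\mathcal{F}|$. Finally, moving each of $2k$ numbers within the unit disc by
at most $1/(2kQ)$ changes their product by at most $1/Q$. \qed

\section{Proof of Lemma 5}\label{sec5}

Since $g$ is non-zero, $\ell$ divides $p-1$. Set $g(0):=0$. Let $\zeta$ run over
the $p-1$ non-trivial $p$-th roots of unity in an algebraic closure of $\F_\ell$,
and define
$$
G(\zeta):=\sum_{n \bmod p}g(n)\,\zeta^{-n}.
$$
For $a\in\F_p^*$ we have
\begin{equation}\label{Gtwist}
G(\zeta^a)=\sum_{n\ne0}\big(g(n)-g(a)\big)\zeta^{-n}=G(\zeta)+g(a),
\end{equation}
because $\sum_{n\neq0}\zeta^{-n}=-1$. In particular $G$ takes no value more than
$(p-1)/\ell\le(p-1)/2$ times.

Suppose that $\sum_tT_t\,g(n+t)=\gamma$ whenever $E<n<p-E$, and put
$T(X):=\sum_tT_tX^t$. The function $\sum_tT_t\,g(n+t)-\gamma$ on $\F_p$ is
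supported on $|n|\le E$. Multiplying it by $\zeta^{-n}$ and summing over $n$
gives
$$
T(\zeta)\,G(\zeta)=U(\zeta),
$$
where $U$ is a Laurent polynomial, independent of $\zeta$, with exponents in
$[-E,E]$. By (\ref{Gtwist}) with $a=2$, the Laurent polynomial
$$
U(X^2)\,T(X)-U(X)\,T(X^2)-g(2)\,T(X)\,T(X^2)
$$
vanishes at every $\zeta$. Its exponents lie in $[-3E,3E]$ and $6E<p-1$, so it
vanishes identically. Thus the rational function $R:=U/T$ satisfies
$R(X^2)=R(X)+g(2)$. Comparing degrees, we see that $R$ is constant.

It follows that $G(\zeta)=R$ whenever $T(\zeta)\ne0$. This holds for at least
$p-1-2E>(p-1)/2$ values of $\zeta$, which is a contradiction. \qed

\section{Character sums in short intervals}\label{final}

\begin{proof}[Proof of Theorem 1]
We may assume that $q$ is large in terms of $\epsilon$ and that
$k\le(\log q)^{1/10}$, since otherwise the bound is trivial. Put $Y:=u+kv$. As
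$q$ is squarefree, we can write $q=q_1\cdots q_k$ with the $q_i$ pairwise coprime
and $q_i \mid u+iv$. Choose $m$ so that $q_m$ is the largest of these factors.
Then
$$
\log Y\ge\log q_m\ge(\log q)^{9/10}.
$$
Let $Q$ be the product of the first $J$ odd primes, where $J$ is as large as
possible subject to $Q\le(\log q)^{1/10}$. By Chebyshev's estimates,
\begin{equation}\label{Jsize}
J\gg\frac{\log\log q}{\log\log\log q}.
\end{equation}
Write $q_m=Wr$, where $W$ is the product of the primes $p\le(2Q)^4$ dividing
$q_m$. Then
$$
\log W\ll Q^4\le(\log q)^{2/5},\qquad \log r\ge\tfrac12(\log q)^{9/10}.
$$
Accordingly we factor $\chi=\psi\,\xi\prod_{i\ne m}\chi_i$, where $\psi$, $\xi$
and $\chi_i$ are primitive characters to the moduli $r$, $W$ and $q_i$.

With $\beta_\alpha$ as in Lemma 4, define the shifts
$$
a_\alpha:=W\big(\alpha v+\beta_\alpha(u+mv)\big)\qquad(0\le\alpha<Q).
$$
They satisfy $0\le a_\alpha\le2WQY\le N/\log q$, because $N\ge Y^{1+\epsilon}$.
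Translating $I$ by each shift and averaging, we find that
\begin{equation}\label{shift}
S_\chi(I,\theta)=\sum_{n\in I}\frac1Q\sum_{0\le\alpha<Q}
\chi(n+a_\alpha)\,e\big((n+a_\alpha)\theta\big)+O\Big(\frac{N}{\log q}\Big).
\end{equation}
Each $a_\alpha$ is a multiple of $W$, and
$$
a_\alpha\equiv Wv\alpha \pmod r,\qquad
a_\alpha\equiv Wv\big(\alpha+(m-i)\beta_\alpha\big)\pmod{q_i}.
$$
The summand in (\ref{shift}) is therefore $c_\alpha(n)\,\psi(n+Wv\alpha)$, where
$$
c_\alpha(n):=\xi(n)\,e(n\theta)\,e(a_\alpha\theta)
\prod_{i\ne m}\chi_i\Big(n+Wv\big(\alpha+(m-i)\beta_\alpha\big)\Big).
$$
Now $a_\alpha\theta$ is a fixed real linear combination of $\alpha+\beta_\alpha$
and $\alpha-\beta_\alpha$. So for each $n$ the sequence $(c_\alpha(n))_\alpha$
belongs to the class $\mathcal{C}$ of Lemma 4. With $\mathcal{F}$ as in that
lemma,
$$
|S_\chi(I,\theta)|\le\sum_{n\in I}\ \max_{(c_\alpha)\in\mathcal{F}}
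\Big|\frac1Q\sum_\alpha c_\alpha\,\psi(n+Wv\alpha)\Big|
+O\Big(\frac NQ+\frac N{\log q}\Big).
$$
The maximum is a function of $n$ with period $r$, and $r\le Y\le N$. Its sum over
$I$ is thus at most $2N$ times its mean over a period. Moreover $(Wv,r)=1$, since
$r \mid u+mv$ and $(u,v)=1$. Lemma 3 now yields
$$
\frac{|S_\chi(I,\theta)|}{N}\ll
k^{3/2}\,(2/3)^{J/2}\,(\log\log q)^{1/2}+r^{-1/(8Q)}+\frac1Q+\frac1{\log q}.
$$
Here $r^{-1/(8Q)}\le\exp\big(-\frac1{16}(\log q)^{4/5}\big)$ and $1/Q\le3^{-J}$.
The theorem follows from (\ref{Jsize}).
\end{proof}

\begin{proof}[Proof of the Corollary]
We may take $x$ to be a positive integer. Put
$$
\Delta:=k^{3/2}(\log q)^{-c/\log\log\log q},\qquad N_0:=(u+kv)^2 .
$$
Theorem 1 with $\epsilon=1$, together with the trivial bound, shows that
\begin{equation}\label{allN}
S_{\overline\chi}(I,\gamma)\ll\Delta|I|+N_0
\end{equation}
for every interval $I$ and every real $\gamma$. Expanding $\chi$ by means of the
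Gauss sum $\tau(\overline\chi)$, which has modulus $\sqrt q$, we have
$$
\sum_{n\le x}\chi(n)\,e(n\theta)=\frac1{\tau(\overline\chi)}
\sum_{-q/2<a+q\theta\le q/2}\overline\chi(a)\,D\Big(\frac{a+q\theta}{q}\Big),
$$
where
$$
D(\phi):=\sum_{n=1}^{x}e(n\phi)=\frac{e(x\phi)-1}{1-e(-\phi)} .
$$
For $|t|\le q/2$ we have $D(t/q)\ll q/(1+|t|)$. The terms with
$|a+q\theta|\le N_0$ therefore contribute $O(q\log N_0)$ to the sum over $a$.

For $N_0<|t|\le q/2$, the function $\big(1-e(-t/q)\big)^{-1}$ is $O(q/|t|)$ and
its derivative is $O(q/t^2)$. We treat the two signs of $a+q\theta$ separately
and sum by parts, using (\ref{allN}) with $\gamma=0$ and with $\gamma=x/q$. This
shows that the remaining terms contribute $O(q\Delta\log q+q)$. Dividing by
$\sqrt q$ gives the result.
\end{proof}

We turn to Theorem 2. For the rest of the paper we write
$$
P:=\mathcal{P}(q),\qquad \omega:=\omega(q),\qquad k:=\lceil10\log3P\rceil .
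$$
We shall need a simple case of Brun's pure sieve.

\begin{lem}\label{sieve}
Let $\mathcal{R}$ be a set of primes dividing $q$. For each $p\in\mathcal{R}$ let
$\Omega_p$ be a set of at most $p/k$ residue classes (mod $p$). Consider an
arithmetic progression with at least $30^\omega P^2$ terms, whose common
difference is divisible by no prime of $\mathcal{R}$. Then some term lies outside
$\Omega_p$ for every $p\in\mathcal{R}$.
\end{lem}

\begin{proof}
Let $M$ be the number of terms, and let $t$ be the least odd integer with
$t\ge8\omega/k$. Let $\sigma_j$ be the $j$-th elementary symmetric function of
the numbers $|\Omega_p|/p$. By Bonferroni's inequalities, the number of terms
avoiding every $\Omega_p$ is at least
$$
M\sum_{j=0}^{t}(-1)^j\sigma_j-2^\omega P^t\ \ge\
M\Big(\prod_{p\in\mathcal{R}}\Big(1-\frac{|\Omega_p|}{p}\Big)-\sigma_{t+1}\Big)
-2^\omega P^t .
$$
The product is at least $e^{-2\omega/k}$, while
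$$
\sigma_{t+1}\le\frac{(\omega/k)^{t+1}}{(t+1)!}\le\Big(\frac e8\Big)^{t+1}
\le e^{-1-8\omega/k}.
$$
Also $P^t\le P^{2+8\omega/k}\le P^2e^\omega$. The count is therefore at least
$\frac12Me^{-\omega}-(2e)^\omega P^2$. This is positive because $4e^2<30$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Replacing $\chi$ by a suitable power, we may assume that it has prime order
$\ell$. For $(n,q)=1$ we can then write
$$
\chi(n)=e\Big(\frac1\ell\sum_{p \mid q}g_p(n)\Big),
$$
where $g_p$ is defined on the integers coprime to $p$, takes values in $\F_\ell$,
and satisfies $g_p(mn)=g_p(m)+g_p(n)$. The function $g_p$ has period $p$ if
$p\ne\ell$, and period $p^3$ if $p=\ell$.

Let $s$ be the product of $p^3$ over those $p \mid q$ with $p\le2k$ or $p=\ell$,
and let $\mathcal{L}$ be the set of the other prime factors of $q$. Put
$$
b:=\lceil\omega/k\rceil,\qquad H:=s\,(4k^2)^\omega P^b .
$$
We have $s\le(2k)^{3\omega}P^3$ and $P^b\le Pe^\omega$, so
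$H\le\big(P(\log3P)^\omega\big)^{O(1)}$. It is thus enough to treat an interval
$I$ of length at least
$$
4\cdot30^\omega P^2\,ksH .
$$
Suppose, for a contradiction, that $\chi$ is constant on the integers of $I$
coprime to $q$.

Let $R_0$ be the product of the primes $p\in\mathcal{L}$ for which $g_p$ is
non-zero. On integers coprime to $q$, the value of $\chi$ depends only on the
class modulo $sR_0$. Suppose first that $R_0\le H$. Choose two reduced classes
modulo $sR_0$ on which $\chi$ differs, and apply Lemma \ref{sieve} with
$\Omega_p=\{0\}$ for the primes $p\in\mathcal{L}$ not dividing $R_0$. Each class
then contains an integer of $I$ coprime to $q$, a contradiction. We may therefore
assume that $R_0>H$.

\medskip
\emph{Choice of the steps.} We define $h_1,h_2,\dots$ and $R_1,R_2,\dots$ as
follows. If $R_{i-1}>H$, then $R_{i-1}$ has more than $b$ prime factors, and we
let $d_i$ be the product of $b$ of them. By Dirichlet's theorem on simultaneous
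approximation there is a positive integer $m_i\le(4k^2)^\omega$ such that
$h_i:=m_isd_i$ satisfies
\begin{equation}\label{Bohr}
\Big\|\frac{h_i}{p}\Big\|\le\frac1{4k^2}\qquad\text{for all }p\in\mathcal{L},
\end{equation}
where $\|\cdot\|$ denotes distance to the nearest integer. Set
$R_i:=R_{i-1}/(R_{i-1},h_i)$. Since $h_i\le H<R_{i-1}$, we have $R_i>1$.

Each step removes at least $b$ primes. The process therefore stops after $j$
steps, with $1\le j\le k$ and $1<R_j\le H$.

\medskip
\emph{Differencing.} Call the integers $n+\sum_{i\in A}h_i$, for
$A\subseteq\{1,\dots,j\}$, the \emph{vertices} at $n$. For a function $f$ defined
at these vertices put
$$
\partial f(n):=\sum_{A\subseteq\{1,\dots,j\}}(-1)^{j-|A|}
f\Big(n+\sum_{i\in A}h_i\Big).
$$
For $p\in\mathcal{L}$ let $\Omega_p$ consist of the classes of the integers of
absolute value at most $p/(4k)$. Since $p>2k$, we have $|\Omega_p|\le p/k$. By
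(\ref{Bohr}), if $n$ lies outside $\Omega_p$ then no vertex at $n$ is divisible
by $p$.

Say that $n$ is \emph{admissible} if it lies in the first half of $I$, is
congruent to $1$ (mod $s$), and lies outside $\Omega_p$ for every
$p\in\mathcal{L}$. All vertices at an admissible $n$ belong to $I$ and are
coprime to $q$, so $\sum_{p \mid q}\partial g_p(n)=0$. If $p\nmid R_j$, then
either $g_p$ is zero or some $h_i$ is a period of $g_p$. In both cases
$\partial g_p(n)=0$. Hence
\begin{equation}\label{relation}
\sum_{p \mid R_j}\partial g_p(n)=0\qquad\text{for every admissible }n.
\end{equation}

\medskip
\emph{The contradiction.} Fix a prime $p_0 \mid R_j$, and let $\eta_i$ be the
residue of $h_i$ (mod $p_0$) of least absolute value. No $\eta_i$ is zero,
because $R_j$ is coprime to every $h_i$. So
$$
T(X):=\prod_{i=1}^{j}\big(X^{\eta_i}-1\big)
$$
is a non-zero Laurent polynomial over $\F_\ell$. By (\ref{Bohr}) its exponents
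lie in $[-E,E]$, where $E:=\lfloor p_0/(4k)\rfloor$, and clearly $6E<p_0-1$.
Lemma 5, applied to the coefficients of $T$, provides two classes $n_1,n_2$
(mod $p_0$) outside $\Omega_{p_0}$ with
$$
\partial g_{p_0}(n_1)\ne\partial g_{p_0}(n_2).
$$

For each other prime $p \mid R_j$ fix one class outside $\Omega_p$, and fix the
class $1$ (mod $s$). Combining these with $n_1$ or with $n_2$ gives two classes
modulo $sR_j$. Each has at least $30^\omega P^2$ members in the first half of
$I$. By Lemma \ref{sieve}, applied to the primes of $\mathcal{L}$ not dividing
$R_j$, each class contains an admissible integer. At these two integers the sums
in (\ref{relation}) agree in every term except the term $p=p_0$, where they
differ. They cannot both vanish, and this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} W. D. Banks and I. E. Shparlinski, \emph{Bounds on short character
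sums and $L$-functions for characters with a smooth modulus}, arXiv:1605.07553.

\bibitem{Ch} M.-C. Chang, \emph{Short character sums for composite moduli},
J. Anal. Math. \textbf{123} (2014), 1--33.

\bibitem{CGZ} T. Cochrane, A. Granville and J. Zheng, \emph{Mixed incomplete
character sums of rational functions with smooth moduli}, arXiv:2601.10927.

\bibitem{DE} H. Davenport and P. Erd\H{o}s, \emph{The distribution of quadratic
and higher residues}, Publ. Math. Debrecen \textbf{2} (1952), 252--265.

\bibitem{DHS} C. Ding, T. Helleseth and W. Shan, \emph{On the linear complexity
of Legendre sequences}, IEEE Trans. Inform. Theory \textbf{44} (1998),
1276--1278.

\bibitem{Go} L. Goldmakher, \emph{Character sums to smooth moduli are small},
Canad. J. Math. \textbf{62} (2010), 1099--1115.

\bibitem{GR} S. W. Graham and C. J. Ringrose, \emph{Lower bounds for least
quadratic non-residues}, in Analytic Number Theory, Progr. Math. \textbf{85},
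Birkh\"auser, 1990, 269--309.

\bibitem{GRu} B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture
of Katz and Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151.

\bibitem{HB} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet
$L$-functions}, Invent. Math. \textbf{47} (1978), 149--170.

\bibitem{Iw} H. Iwaniec, \emph{On zeros of Dirichlet's $L$ series}, Invent. Math.
\textbf{23} (1974), 97--104.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer.
Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{OA} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane
$\mathrm{Re}\,s>7/8$}, preprint, September 2026.

\bibitem{Sa} P. Sarnak, \emph{Three lectures on the M\"obius function, randomness
and dynamics}, lecture notes, Institute for Advanced Study.

\end{thebibliography}

\end{document}
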